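# Dream Transaction Fee Mechanisms under Congestion: A Construction and Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Roughgarden asked whether a transaction fee mechanism for a congested block can be incentive compatible for users, incentive compatible for the miner, and immune to collusion between them. With unbounded bids, impossibility theorems are known. With bids in $[0,H]$, the known constructions never confirm a bid below $H/2$.

We give a simple randomized mechanism for bids in $[0,H]$ that has all three properties exactly and uses neither a prior nor encrypted bids. It fills a block of capacity $k$ at any price level $w$, with welfare and miner revenue close to $kw$, once $O(k\log(2H/w)+H/w)$ users have value at least $w$. We prove that every mechanism with the three properties needs this much demand, up to a constant factor.

We also answer both finite-block questions of Ganesh, Thomas and Weinberg. With unbounded values, no nontrivial plaintext mechanism is incentive compatible for users and the miner and also collusion-proof. For regular priors, the same holds with off-chain influence proofness in place of collusion-proofness.

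## 1. Background

Roughgarden [R] proposed three requirements for a transaction fee mechanism: user incentive compatibility (UIC), miner incentive compatibility (MIC), and resistance to off-chain agreements (OCA-proofness). Ethereum's EIP-1559 meets them when the block is not congested. He asked whether they can also be met under congestion. The best previous results are as follows.

* **Impossibility with unbounded bids.** Chung, Roughgarden and Shi [CRS] ruled out truthful mechanisms in the *plain model*, where the protocol sees only the finitely many bids that the miner puts in the block. They also introduced *global side-contract-proofness* (GSCP), which implies OCA-proofness. Chung and Shi [CS] had earlier proved an impossibility for coalitions of the miner and one user.
* **Protocol-run lotteries.** Gafni and Yaish [GY1] let the miner add and drop bids, after which the protocol runs a lottery on the resulting list. For $k=1$ and unbounded bids, they ruled out deterministic and scale-invariant mechanisms, and bounded the efficiency of all others by $0.842$. See [ZPW] for a comparison of the two models.
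* **Constructions.** In this second model, Ganesh, Thomas and Weinberg [GTW2, Appendix D] constructed UIC, MIC and GSCP position auctions for bids in $[0,H]$. Their example confirms only bids above $2H/3$, and their feasibility conditions force a reserve above $H/2$. They left unbounded values open. Other positive results use discrete bids or Bayesian incentive compatibility [GY2, CRS].
* **Off-chain influence proofness.** This alternative to collusion-proofness was introduced in [GTW1]. For finite blocks, [GTW2, Section 6] ruled out deterministic mechanisms and gave randomized ones for bounded priors. For unbounded priors they ruled out generalized position auctions and left the general case open.

It was therefore unknown whether a finite-block mechanism with the three properties can serve users whose values are far below the maximum bid. We show that it can, and determine how much demand this takes.

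## 2. Model and results

### Model

Except in Theorem 4, we use the model of [GY1, GTW2]. Fix an integer capacity $k\ge1$ and a bound $H$ on values and bids. We write $H=\infty$ when there is no bound.

A *profile* is a finite list of values or bids, of any length. We write $w^n$ for $n$ copies of $w$ and $(v,v')$ for concatenation. The $t$-th largest entry of $v$ is $v_{(t)}$, taken to be zero if there is none. Also, $y_+=\max(y,0)$.

A mechanism assigns to each bid profile $b$ confirmation probabilities $x_i(b)$, expected payments $p_i(b)$ and an expected burn $B(b)$. These functions are measurable and anonymous, and satisfy

$$0\le x_i\le1,\qquad \sum_i x_i\le k,\qquad 0\le p_i\le b_ix_i,\qquad 0\le B\le\sum_i p_i. \tag{1}$$

All parties are risk neutral. The lottery is drawn after the bids are fixed.

The constraints (1) can be met in every realization by systematic sampling [Ma]. Lay half-open intervals of lengths $x_i$ end to end in $[0,k)$. Draw $\theta$ uniformly from $[0,1)$, and confirm the bids whose intervals meet $\theta+\mathbb Z$. Charge a confirmed bid $p_i/x_i$, and burn the fraction $B/\sum_jp_j$ of each payment.

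The *miner revenue* and the *welfare* (net of burn) are

$$R(b)=\sum_i p_i(b)-B(b),\qquad U(v)=\sum_i v_ix_i(v)-B(v).$$

An *outcome* for $n$ users is a pair $(\xi,\beta)$ obtained from any bid profile $b$ and any partial matching of the users to its entries. Here $\beta=B(b)$, and $\xi_i$ is the confirmation probability of user $i$'s entry, or $0$ if user $i$ is unmatched. Unmatched entries are fake bids. Let $O_n$ be the set of outcomes.

A **dream mechanism** has the following three properties.

* **UIC.** Whatever the other bids are, a user maximizes expected utility by bidding his value and adding no fake bids.
* **MIC.** For every profile $v$, subset $S$ of its entries, and profile $f$ of fake bids,
$$\sum_{i\in S}p_i(v_S,f)-B(v_S,f)\le R(v).$$
* **GSCP.** For every profile $v$ of length $n$ and every $(\xi,\beta)\in O_n$, we have $v\cdot\xi-\beta\le U(v)$.

### Results

**Theorem 1 (construction).** Let $0<r<H<\infty$ and
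$$m=\max\{H/r,\ k(1+\ln(H/r))\}.$$
There is a dream mechanism such that, for every profile $v$ and integer $t\ge1$,

$$U(v)\ge(1-e^{-t/m})\,k\,(v_{(t)}-r)_+,\qquad R(v)\ge(1-2e^{-t/m})\,k\,(v_{(2t)}-r)_+,$$

and
$$U(v)\ge \frac{k}{em}\sum_{j\le k}(v_{(j)}-r)_+ .$$

In particular, let $n$ values be drawn independently from any distribution on $[0,H]$, and let $n\to\infty$. Both welfare and miner revenue come within $kr$ of the first-best welfare, and $r$ can be chosen arbitrarily small.

**Theorem 2 (limits).** For $H<\infty$, every dream mechanism satisfies the following bounds.

(a) For every profile $v$,
$$U(v)\le \frac kH\sum_i v_i^2 .$$

(b) For $0<w<H$ and all integers $n,I\ge1$,
$$U(w^n)\le 8w\left(\frac{k}{2^I}+\frac{I^3\,n}{\log_2(H/w)}\right).$$

For $H=\infty$, a dream mechanism never confirms any bid.

The two theorems match.

**Corollary 3.**

(a) Fix $\gamma\in(0,1)$, and let $0<w\le H<\infty$. The least $n$ for which some dream mechanism has $U(w^n)\ge\gamma kw$ is
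$$\Theta_\gamma\!\left(k\log\frac{2H}{w}+\frac Hw\right).$$

(b) Let $16\le H<\infty$. Let $\alpha$ be the best fraction of the optimal welfare $\sum_{j\le k}v_{(j)}$ that a dream mechanism can guarantee on all profiles with values in $[1,H]$. Then
$$\Omega\!\left(\min\left\{\frac1{\log H},\frac kH\right\}\right)\le\alpha\le O\!\left(\min\left\{\frac{(\log\log H)^3}{\log H},\frac kH\right\}\right).$$

Next consider the plain model of [CRS]. The miner writes at most $K$ bids in the block, and the protocol sees only those bids. Recorded bids need not be confirmed. In this model the impossibility survives bounded bids, but disappears if an exponentially small error is allowed.

**Theorem 4 (plain model).** Let $H<\infty$.

(a) An anonymous mechanism that is exactly UIC, MIC and GSCP never confirms a bid below $H$.

(b) Run the mechanism of Theorem 1 on the $K$ highest bids. The result is exactly MIC and GSCP, and confirms at most $k$ bids. A user of value $v$ gains at most $v\,e^{-(K-1)/m}$ by any deviation.

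In (b), the guarantees of Theorem 1 apply to the $K$ highest values. The situation for coalitions of the miner and one user is different. There, incentive error $\varepsilon$ limits welfare to $O(K^3\varepsilon\log(1+H/\varepsilon)+K^2\varepsilon)$ [SCW].

The last theorem answers the question at the end of [GTW2, Section 6]. Its terms are defined in Section 6 below.

**Theorem 5 (off-chain influence).** Let the prior be regular with unbounded support, and let $k$ be finite. A plaintext mechanism that is on-chain user simple, on-chain miner simple and off-chain influence proof never confirms any bid. This holds for all randomized, prior-dependent mechanisms.

## 3. The mechanism

Let $Y$ be a random variable on $[1/m,1]$ with
$$\Pr[Y>y]=\frac1{my}\quad\text{for }\frac1m\le y<1,\qquad \Pr[Y=1]=\frac1m .$$
This is a truncated equal-revenue distribution.

Given bids $b$, consider the following auxiliary single-item auction. Draw independent copies $Y_i$ of $Y$, and give bid $i$ the *score* $s_i=Y_ib_i$. The highest score wins if it exceeds $r$. Ties are broken by a uniformly random priority order. Let
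$$M_i=\max\{r,\ \max_{j\ne i}s_j\}.$$

The mechanism is

$$x_i(b)=k\,\mathbb E[Y_i\mathbf 1_{i\text{ wins}}],\qquad p_i(b)=k\,\mathbb E[M_i\mathbf 1_{i\text{ wins}}],\qquad B(b)=kr\Pr[\text{some bid wins}]. \tag{2}$$

The auxiliary auction only defines these numbers. The actual block is drawn by the sampling procedure of Section 2.

The mechanism is maximal in distributional range, in the sense of [DD], with VCG payments. For a single bidder it is the familiar logarithmic lottery, in which the bidder pays a fixed fraction of his bid (see, for example, [GV]). The new point is the next lemma. In a second-price auction, a fake bid raises the price. Here the higher price is exactly cancelled by the lower chance of winning.

**Lemma 6.** We have
$$p_i(b)=\frac{kb_i}{m}\Pr[i\text{ wins}\mid Y_i=1].$$
Hence adding bids never increases the expected payment of an existing bid.

*Proof.* Condition on the other scores and on the priority order. Note that $M_i\ge r\ge H/m\ge b_i/m$.

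If $M_i<b_i$, then $i$ wins with probability $b_i/(mM_i)$. The conditional expectation of $M_i\mathbf 1_{i\text{ wins}}$ is therefore $b_i/m$. In this case $i$ wins when $Y_i=1$.

If $M_i=b_i$, then $i$ can win only when $Y_i=1$. The conditional expectation is $b_i/m$ if he does win in that event, and $0$ otherwise.

If $M_i>b_i$, then $i$ never wins.

This proves the formula. Additional competitors can only lower the probability that appears in it. ∎

### Proof of Theorem 1

**Feasibility.** There is at most one winner and $Y_i\le1$, so $\sum_ix_i\le k$. A winner has $Y_i>r/H\ge1/m$, so
$$x_i\le k\,\mathbb E[Y\mathbf 1_{Y>r/H}]=\frac km\bigl(1+\ln(H/r)\bigr)\le1 .$$
A winner also has $r\le M_i\le Y_ib_i$. This gives the remaining inequalities in (1).

Let $s_{(1)}$ and $s_{(2)}$ be the two highest scores under truthful bidding. By (2),
$$U(v)=k\,\mathbb E(s_{(1)}-r)_+,\qquad R(v)=k\,\mathbb E(s_{(2)}-r)_+. \tag{3}$$
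Neither quantity decreases when bids are added or raised.

**UIC.** Suppose the real bid of a user with value $v_i$ is entry $i$. Any fake bids have nonnegative cost, so his utility is at most
$$k\,\mathbb E[(Y_iv_i-M_i)\mathbf 1_{i\text{ wins}}]\le k\,\mathbb E(Y_iv_i-M_i)_+. \tag{4}$$
Fake bids can only increase $M_i$. A truthful bid with no fake bids attains the bound.

**GSCP.** Take any bid profile and any matching. Let $\tilde v_j$ be the true value of entry $j$, which is zero for a fake bid. The joint utility is
$$k\,\mathbb E\sum_j(Y_j\tilde v_j-r)\mathbf 1_{j\text{ wins}}\le k\,\mathbb E\bigl(\max_jY_j\tilde v_j-r\bigr)_+\le U(v).$$

**MIC.** Fake bids do not increase any real payment, by Lemma 6. They do not decrease the burn, by (2). Hence
$$\sum_{i\in S}p_i(v_S,f)-B(v_S,f)\le R(v_S)\le R(v).$$

**Welfare and revenue.** List the users in decreasing order of value, and consider the first one with $Y_i=1$. By (3),
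$$U(v)\ge\frac km\sum_{j\ge1}\Bigl(1-\frac1m\Bigr)^{j-1}(v_{(j)}-r)_+ .$$
The terms $j\le t$ give the first welfare bound. The terms $j\le k$ give the second, because $m\ge k$ implies $(1-1/m)^{k-1}\ge1/e$.

For revenue, split the $2t$ highest users into two groups of $t$. With probability at least $1-2e^{-t/m}$, each group contains a user with $Y_i=1$. In that event $s_{(2)}\ge v_{(2t)}$. ∎

**Remark (no bound on bids).** Take any $r\ge0$ and any $m\ge1$ with $m\ge k(1+\ln m)$. Then (2) is feasible, UIC and GSCP for unbounded bids, by the same proof.

In Lemma 6, the conditional expectation $b_i/m$ becomes $\min(M_i,b_i/m)$. Only the highest bid can have $M_i<b_i/m$. So the miner gains at most $(k/m)(v_{(1)}-mr)_+$ by deviating. With $r=0$, the mechanism is scale invariant and burns nothing, and the miner can gain at most a $k/m$ fraction of a single bid.

## 4. Lower bounds

Fix a dream mechanism with $H<\infty$, and write
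$$u(w\mid v)=U(v,w)-U(v).$$

### 4.1 Welfare determines revenue

Part (a) of the next lemma is the convex-potential description of GSCP in [GTW2, Appendix D].

**Lemma 7.**

(a) $U$ is convex on profiles of each fixed length, with subgradient $x(v)$. Moreover,
$$0\le U(v)\le\min\Bigl\{\sum_i v_i,\ kv_{(1)}\Bigr\},$$
and $U(\theta v)\le\theta U(v)$ for $0\le\theta\le1$.

(b) $U(v)\le U(v,v')\le U(v)+kv'_{(1)}$.

(c) A truthful user $i$ has utility $u(v_i\mid v_{-i})$. Hence
$$R(v)=U(v)-\sum_iu(v_i\mid v_{-i}). \tag{5}$$

(d) $U(v)\le\sum_iU(v_i)$, and $U(w^n)/n$ is nonincreasing in $n$.

*Proof.* By GSCP, $U(v)=\max_{(\xi,\beta)\in O_n}(v\cdot\xi-\beta)$, and the honest outcome attains the maximum. Since $(0,0)\in O_n$ and $\beta\ge0$, part (a) follows from (1).

For the first inequality in (b), drop the users $v'$. For the second, let the users $v$ submit $v'$ as fake bids.

For (c), fix $v_{-i}$. By UIC, the user's utility is a maximum of affine functions of $v_i$ with slopes in $[0,1]$, and $x_i(v)$ is a subgradient. The same is true of $U(v)-U(v_{-i})$. Both functions vanish at $v_i=0$, by (1) and (b), so they are equal. Welfare is revenue plus the users' utilities, which gives (5).

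Finally, $R(v)\ge0$ and (5) give $(n-1)U(v)\le\sum_iU(v_{-i})$ for profiles of length $n$. Both claims in (d) follow, the first by induction on $n$. ∎

### 4.2 A thinning inequality

Let $v^{[q]}$ be the random profile that keeps each entry of $v$ independently with probability $q$.

**Lemma 8.** For every profile $v$, every $z\in(0,H]$ and every $q\in(0,1]$,
$$\mathbb E\,u(qz\mid v^{[q]})\le q\,u(z\mid v).$$

*Proof.* Applying (5) to $(v,w)$ and to $v$ gives
$$R(v,w)-R(v)=\sum_i\bigl[u(w\mid v_{-i})-u(w\mid v)\bigr].$$
By MIC with the single fake bid $w$, the left side is at most the payment of that bid. This payment is $w\,x(w\mid v)-u(w\mid v)$, where $x(w\mid v)$ is the bid's confirmation probability. Thus, for every $v$ and $w$,
$$w\,x(w\mid v)+\sum_i\bigl[u(w\mid v)-u(w\mid v_{-i})\bigr]\ge u(w\mid v). \tag{6}$$

Let $v$ have length $n$, and set
$$A(q)=\mathbb E\,u(qz\mid v^{[q]})=\sum_{S\subseteq[n]}q^{|S|}(1-q)^{n-|S|}\,u(qz\mid v_S).$$
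This function is Lipschitz. Differentiating the sum, as in the Margulis–Russo formula, gives for almost every $q$
$$qA'(q)=\mathbb E_S\Bigl[qz\,x(qz\mid v_S)+\sum_{i\in S}\bigl(u(qz\mid v_S)-u(qz\mid v_{S\setminus i})\bigr)\Bigr].$$
By (6), this is at least $A(q)$. So $A(q)/q$ is nondecreasing, and $A(q)\le qA(1)$. ∎

**Proof of Theorem 2(a).** Let $0<w<H$ and $q=w/H$. Apply Lemma 8 with $z=H$ and $v=H^t$. Keep only the event that all $t$ entries are deleted. This gives
$$(1-q)^t\,U(w)\le q\,\bigl[U(H^{t+1})-U(H^t)\bigr]. \tag{7}$$
Summing over $t\ge0$ gives $U(w)/q\le qkH$, that is, $U(w)\le kw^2/H$. This bound is immediate for $w\in\{0,H\}$. Lemma 7(d) completes the proof.

If bids are unbounded, restrict the mechanism to $[0,H]$ and let $H\to\infty$. Then $U\equiv0$. Since $U(v_i+1,v_{-i})\ge U(v)+x_i(v)$, every $x_i$ is zero. ∎

### 4.3 The logarithmic bound

The argument has three parts. Resistance to fake bids forces a small number of high bids to crowd out many low bids. Resistance to censorship then forces those high bids to replace the revenue of the low bids. But high bids of a fixed total value can yield substantial revenue at only a few scales.

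For $N$ Poisson with mean $t$, define
$$P_z(t)=\mathbb E\,U(z^N),\qquad g(z,t)=\frac{P_z(t)}{kz}.$$
By Lemma 7(a), $P_z(t)\le tz$ and $0\le g\le1$. Also, $g(z,t)$ is nondecreasing in $z$.

**Lemma 9.** Let $w,n>0$, let $\lambda\ge2$, and let $J\ge1$ be an integer with $\lambda^Jw\le H$. Then
$$g(w,n)\le\frac12\,g(\lambda^Jw,2n)+\frac{3}{2\lambda}+\frac{2n}{kJ}.$$

*Proof.*

**Choosing a scale.** The function $\Phi(z)=P_z(2nw/z)$ takes values in $[0,2nw]$. So some $z\in\{\lambda w,\dots,\lambda^Jw\}$ has $\Phi(z)-\Phi(z/\lambda)\le2nw/J$.

Fix this $z$, and put $q=w/z\le1/\lambda$ and $h=2nq$. Then $\Phi(z)=P_z(h)$, and
$$\Phi(z/\lambda)=P_{z/\lambda}(\lambda h)\le P_z(\lambda h)/\lambda .$$
Therefore
$$P_z(h)-\frac{P_z(\lambda h)}{\lambda}\le\frac{2nw}{J}. \tag{8}$$

Let $\Pi_{s,t}$ consist of $\mathrm{Poisson}(s)$ copies of $w$ and, independently, $\mathrm{Poisson}(t)$ copies of $z$. Put $G(s,t)=\mathbb E\,U(\Pi_{s,t})$. Since $U$ is bounded, the Poisson series can be differentiated term by term. The partial derivatives are
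$$G_1=\mathbb E\,u(w\mid\Pi_{s,t})\ge0,\qquad G_2=\mathbb E\,u(z\mid\Pi_{s,t})\ge0 .$$
A Poisson variable $N$ of mean $t$ satisfies $\mathbb E[N\phi(N-1)]=t\,\mathbb E\,\phi(N)$ for bounded $\phi$. With (5), this gives
$$\mathbb E\,R(\Pi_{s,t})=G-sG_1-tG_2. \tag{9}$$

**Using fake bids.** Thinning $\Pi_{s/q,\,2n}$ with probability $q$ gives $\Pi_{s,h}$. Since $qz=w$, Lemma 8 implies
$$G_1(s,h)\le q\,G_2(s/q,2n).$$
By (9), $R\ge0$ and Lemma 7(b),
$$2n\,G_2(s/q,2n)\le G(s/q,2n)\le P_z(2n)+kw .$$
Combine these two bounds and integrate over $s\in[0,n]$:
$$G(n,h)\le P_z(h)+\frac q2\bigl(P_z(2n)+kw\bigr). \tag{10}$$

**Using censorship.** By (9),
$$\frac{d}{d\theta}\,\frac{G(\theta n,\theta h)-G(\theta n,0)}{\theta}=-\frac{\mathbb E\,R(\Pi_{\theta n,\theta h})-\mathbb E\,R(\Pi_{\theta n,0})}{\theta^2}.$$
The right side is nonpositive, because the miner could drop all bids equal to $z$. Compare $\theta=1$ with $\theta=\lambda$, using $G(\lambda n,\lambda h)\ge P_z(\lambda h)$ and $G(\lambda n,0)\le kw$. This gives
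$$G(n,h)-P_w(n)\ge\frac{P_z(\lambda h)-kw}{\lambda}. \tag{11}$$

Together, (8), (10) and (11) give
$$P_w(n)\le\frac q2\bigl(P_z(2n)+kw\bigr)+\frac{kw}\lambda+\frac{2nw}J .$$
Divide by $kw$, and use $q\le1/\lambda$ and $g(z,2n)\le g(\lambda^Jw,2n)$. ∎

**Proof of Theorem 2(b).** Let $\ell=\log_2(H/w)$. If $I^2>\ell$, the claim follows from $U(w^n)\le nw$.

Otherwise, set $\lambda=2^I$ and $J=\lfloor\ell/I^2\rfloor\ge\ell/(2I^2)$. Then $\lambda^{IJ}w\le H$. Apply Lemma 9 at $(\lambda^{jJ}w,\,2^jn)$ for $j=0,\dots,I-1$, and bound the last value of $g$ by $1$:
$$g(w,n)\le2^{-I}+\frac3\lambda+\frac{2In}{kJ}\le4\Bigl(2^{-I}+\frac{I^3n}{k\ell}\Bigr).$$

It remains to pass from a Poisson number of users to exactly $n$. By Lemma 7(b) and (d), $U(w^j)\ge U(w^n)\min(j/n,1)$. For $N$ Poisson with mean $n\ge1$,
$$\mathbb E\min(N,n)=n-\tfrac12\mathbb E|N-n|\ge n-\tfrac12\sqrt n\ge n/2 .$$
Hence $U(w^n)\le2P_w(n)=2kw\,g(w,n)$. ∎

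## 5. Proofs of Corollary 3 and Theorem 4

**Corollary 3(a).** For the upper bound, put $\varepsilon=(1-\gamma)/2$. Use Theorem 1 with $r=\varepsilon w$ and $n=t=\lceil m\ln(1/\varepsilon)\rceil$. Then $U(w^n)\ge(1-\varepsilon)^2kw\ge\gamma kw$.

Conversely, suppose $U(w^n)\ge\gamma kw$. Then $n\ge\gamma k$, since $U(w^n)\le nw$. Theorem 2(a) gives $n\ge\gamma H/w$. Theorem 2(b), with $I=\lceil\log_2(16/\gamma)\rceil$, gives
$$n\ge\frac{\gamma}{16I^3}\,k\log_2(H/w).$$
These three inequalities prove the lower bound. ∎

**Corollary 3(b).** The last bound of Theorem 1, with $r=1/2$, gives $\alpha\ge k/(2em)$. For the upper bound, apply both parts of Theorem 2 to the profile $1^k$, with $I=\lceil\log_2\log_2H\rceil$. ∎

**Theorem 4(a).** Compose the honest inclusion rule with the on-chain rules. The result is a dream mechanism in the sense of Section 2, because every deviation considered there can be simulated in the plain model.

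Any block produced from $K+1$ users of value $H$ contains at most $K$ of them. So $K$ such users could produce the same block, and GSCP gives $U(H^{K+1})\le U(H^K)$.

By (7) with $t=K$, we have $U(w)=0$ for $w<H$. Since $U$ is Lipschitz, also $U(H)=0$. Lemma 7(d) then gives $U\equiv0$. Finally, $U(H,v_{-i})\ge U(v)+(H-v_i)x_i(v)$, so $x_i(v)=0$ whenever $v_i<H$. ∎

**Theorem 4(b).** Consider any block, and let $S$ be its set of real users, so that $|S|\le K$. By Theorem 1, the miner's net revenue from this block is at most $R(v_S)$ when users bid truthfully. The joint utility is at most $U(v_S)$ whatever they bid. By (3), both bounds are largest when $S$ consists of the $K$ highest users. The honest block attains them. This proves MIC and GSCP.

Now fix a user of value $v$. Let $T$ be the $K-1$ highest other bids, or all other bids if there are fewer. Whenever his real bid is included, the remaining entries of the block dominate $T$. By (4), no strategy gives him more than $u(v\mid T)$.

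If his truthful bid is certain to be included, it attains this bound. Otherwise $T$ consists of $K-1$ bids that are all at least $v$. The right side of (4) then receives a contribution only when none of these bids has multiplier $1$. Thus
$$u(v\mid T)\le(1-1/m)^{K-1}\,U(v)\le v\,e^{-(K-1)/m}.$$
Truthful utility is nonnegative, so this bounds his gain. ∎

## 6. Off-chain influence proofness

Values are now i.i.d. with distribution function $F$, which has a positive density $f$ on $(a,\infty)$, where $a\ge0$ and $F(a)=0$. *Regular* means that the virtual value
$$\varphi(z)=z-\frac{1-F(z)}{f(z)}$$
is nondecreasing. We apply $\varphi$ to profiles entry by entry.

The mechanism satisfies (1), with any fixed block reward subtracted and the miner's equilibrium advice held fixed. We no longer assume GSCP. The definitions in [GTW1, GTW2] require the following for every number of users.

* **On-chain user simplicity.** Truthful bidding is a dominant strategy.
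* **On-chain miner simplicity.** The miner cannot increase her expected revenue by reading the bids and then dropping or adding bids.
* **Off-chain influence proofness.** The miner cannot increase her expected revenue in any equilibrium of an off-chain mechanism. Such a mechanism collects reports, dictates the on-chain bids, and makes side payments.

In particular, the miner can run any truthful, individually rational auction over the outcomes $O_n$, paying the burn as a cost.

### Proof of Theorem 5

Let $x^*=\sup_{b,i}x_i(b)$, and suppose $x^*>0$. Fix $n>2k/x^*$. We find a profile of $n$ values in which every user is confirmed with probability at least $x^*/2$. This contradicts the capacity constraint.

For $y\in\mathbb R^n$ and $t\in\mathbb R$, define
$$W(y)=\sup_{(\xi,\beta)\in O_n}(y\cdot\xi-\beta),\qquad W_1(t)=W(t,0,\dots,0).$$
Setting a coordinate of $\xi$ to zero gives another outcome. Hence $W(y)=W(y_+)$, and
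$$0\le W_1(y_i)\le W(y)\le W_1(y_i)+k\max_{j\ne i}(y_j)_+. \tag{12}$$
The function $W_1$ is convex with $W_1(0)=0$, and $W_1(t)/t$ increases to $x^*$ as $t\to\infty$.

**Step 1: consequences of off-chain optimality.** We claim that
$$\varphi(v)\cdot x(v)-B(v)=W(\varphi(v))\quad\text{for almost every }v, \tag{13}$$
$$\lim_{z\to\infty}x_i(z,v_{-i})=x^*\quad\text{for each $i$ and almost every }v_{-i}. \tag{14}$$
Statement (13) is the virtual-utility characterization of [GTW2, Section 4]. We include a proof because, for heavy-tailed priors, Myerson's formula has a boundary term that is needed for (14).

Let $\rho(z)=z(1-F(z))$, so that $\rho'=-\varphi f$. The function $\varphi f$ is integrable near $a$. Its negative part is integrable at infinity, because $\varphi$ is monotone. Since $\rho\ge0$, its positive part is integrable too. Thus $\kappa=\lim_{z\to\infty}\rho(z)$ is finite, and
$$\rho(z)=\kappa+\int_z^\infty\varphi f .$$

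Let $\bar x$ be a monotone interim allocation rule, extended by zero below $a$. By the payment identity [My], the largest expected payment compatible with truthfulness and individual rationality is
$$\int\rho\,d\bar x=\mathbb E[\varphi\,\bar x]+\kappa\,\bar x(\infty). \tag{15}$$
So the honest expected revenue $\mathrm{Rev}$ satisfies
$$\mathrm{Rev}\le\mathbb E[\varphi(v)\cdot x(v)-B(v)]+\kappa\sum_i\mathbb E\,x_i(\infty,v_{-i}). \tag{16}$$

For $T>a$, put
$$\psi_T(z)=\varphi(z)+\frac{\kappa\,\mathbf 1_{z\ge T}}{1-F(T)} .$$
Take a finite subset of $O_n$ containing $(0,0)$. The miner can select from it the outcome maximizing $\psi_T(v)\cdot\xi-\beta$, with a fixed tie-breaking order. This rule is monotone, so she can implement it truthfully.

For a monotone rule, $\bar x(\infty)\ge\mathbb E[\bar x(z)\mid z\ge T]$. By (15), her revenue is therefore at least the expectation of the maximized quantity. Let the finite subsets increase to a countable dense subset of $O_n$. Off-chain influence proofness and monotone convergence give $\mathrm{Rev}\ge\mathbb E\,W(\psi_T(v))$.

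Restrict this expectation to profiles with at most one value above $T$. By (12),
$$\mathrm{Rev}\ge\mathbb E\bigl[W(\varphi(v))\mathbf 1_{v_{(1)}<T}\bigr]+n(1-F(T))F(T)^{n-1}\,W_1(\psi_T(T)).$$
Letting $T\to\infty$ gives
$$\mathrm{Rev}\ge\mathbb E\,W(\varphi(v))+n\kappa x^*.$$
Compare this with (16). The honest outcome belongs to $O_n$, and $x_i\le x^*$. So (13) holds, and so does (14) if $\kappa>0$.

If $\kappa=0$, then $\varphi$ is unbounded above. Indeed, $\varphi\le C$ would give $\rho(z)\le C(1-F(z))$, and hence $z\le C$ for all $z$. By (12), (13) and Fubini's theorem, for almost every $v_{-i}$ and almost every $z$,
$$\varphi(z)\,x_i(z,v_{-i})+\sum_{j\ne i}|\varphi(v_j)|\ge W_1(\varphi(z)).$$
Divide by $\varphi(z)$ and let $z\to\infty$. Since $x_i$ is monotone in $z$, this proves (14).

**Step 2: the burn is small.** Suppose $(\xi,\beta)$ attains $W(y)$. Then it also attains $W(y_+)$. We prove two bounds on $\beta$. The first extends a sublinearity estimate used for generalized position auctions in [GTW2].

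Given $\varepsilon>0$, choose finitely many outcomes whose allocation vectors form an $\varepsilon$-net, in $\ell_1$, of all allocation vectors in $O_n$. Let $C_\varepsilon$ be their largest burn. Comparing $(\xi,\beta)$ with a nearest member of the net gives
$$\beta\le C_\varepsilon+\varepsilon\max_j(y_j)_+. \tag{17}$$

Next, $W(2y_+)\ge2y_+\cdot\xi-\beta=2W(y_+)+\beta$. Put $D(t)=W_1(2t)-2W_1(t)$. By (12),
$$\beta\le D((y_i)_+)+2k\max_{j\ne i}(y_j)_+. \tag{18}$$
By convexity, $D$ is nonnegative and nondecreasing on $[0,\infty)$. Writing $\omega(t)=W_1(t)/t\in[0,1]$, we also have
$$\int_1^\infty\frac{D(t)}{t^2}\,dt=2\int_1^\infty\frac{\omega(2t)-\omega(t)}t\,dt\le2\ln2 .$$

For each $M>\max(a,1)$, use Fubini's theorem to choose $v\in[M,2M]^n$ with two properties for every $i$. First, (14) holds at $v_{-i}$. Second, (13) holds at $(z,v_{-i})$ for almost every $z$.

Fix $L>1$, and recall that $\varphi(z)\le z$. Apply (17) for $M\le z\le LM$ and (18) for $z>LM$. This gives
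$$\int_M^\infty\frac{B(z,v_{-i})}{z^2}\,dz\le\frac{C_\varepsilon}M+2\varepsilon\ln L+\int_M^\infty\frac{D(z)}{z^2}\,dz+\frac{4k}L .$$
Choose $L$ large, then $\varepsilon$ small, and then $M$ large. For the chosen profiles, it follows that
$$\max_i\int_M^\infty\frac{B(z,v_{-i})}{z^2}\,dz\longrightarrow0\qquad\text{as }M\to\infty. \tag{19}$$

**Step 3: a small burn forces large allocations.** We bound payments by the burn, as in [GY1]. Let $p(z)$ be the payment of a lone bid $z$. A miner facing one user can add the fake bids $v_{-i}$ exactly when doing so is profitable. Miner simplicity therefore implies
$$p_i(z,v_{-i})\le p(z)+B(z,v_{-i})\quad\text{for almost every }z>a. \tag{20}$$

Let $\pi(z)=z\,x_i(z,v_{-i})-p_i(z,v_{-i})$ be the user's utility. Truthfulness gives $\pi'(z)=x_i(z,v_{-i})$ almost everywhere, and so
$$\Bigl(\frac{\pi(z)}z\Bigr)'=\frac{p_i(z,v_{-i})}{z^2}.$$
The same identity for a lone bidder shows that $p(z)/z^2$ is integrable at infinity. By (14), $\pi(z)/z\to x^*$. Hence, by (20),
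$$x_i(v)\ge\frac{\pi(v_i)}{v_i}=x^*-\int_{v_i}^\infty\frac{p_i(z,v_{-i})}{z^2}\,dz\ge x^*-\int_M^\infty\frac{p(z)+B(z,v_{-i})}{z^2}\,dz .$$

By (19), when $M$ is large the right side is at least $x^*/2$ for every $i$. Then $\sum_ix_i(v)\ge nx^*/2>k$, a contradiction. ∎

Together with the construction in [GTW2, Section 6.3], this settles existence for the smooth regular priors studied there. A nontrivial plaintext finite-block mechanism with the three properties of this section exists if and only if the prior is bounded.

## 7. Scope and remaining questions

The construction needs randomness that the miner cannot predict or bias. As in [CRS], each user has one real transaction, and duplicates of it are suppressed. The construction resists the coalition of the miner and all users, and is therefore OCA-proof. It does not resist side contracts with individual users, which are the subject of [CS]. Theorem 2 assumes GSCP, so it does not cover OCA-proofness with a non-truthful reference strategy.

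Two quantitative questions remain open. Corollary 3(a) is tight up to a constant, but Corollary 3(b) leaves a gap of at most $(\log\log H)^3$. Also, we have not determined the best welfare or revenue of off-chain influence proof mechanisms for bounded priors.

## References

* [CRS] H. Chung, T. Roughgarden, E. Shi. Collusion-resilience in transaction fee mechanism design. EC 2024. arXiv:2402.09321.
* [CS] H. Chung, E. Shi. Foundations of transaction fee mechanism design. SODA 2023.
* [DD] S. Dobzinski, S. Dughmi. On the power of randomization in algorithmic mechanism design. FOCS 2009.
* [GTW1] A. Ganesh, C. Thomas, S. M. Weinberg. Revisiting the primitives of transaction fee mechanism design. EC 2024. arXiv:2410.07566.
* [GTW2] A. Ganesh, C. Thomas, S. M. Weinberg. Characterizing off-chain influence proof transaction fee mechanisms. ITCS 2026. Section numbers refer to arXiv:2512.02354.
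* [GV] P. W. Goldberg, C. Ventre. Using lotteries to approximate the optimal revenue. arXiv:1110.1980.
* [GY1] Y. Gafni, A. Yaish. Barriers to collusion-resistant transaction fee mechanisms. EC 2024. arXiv:2402.08564.
* [GY2] Y. Gafni, A. Yaish. Discrete and Bayesian transaction fee mechanisms. MARBLE 2024. arXiv:2210.07793.
* [Ma] W. G. Madow. On the theory of systematic sampling, II. *Annals of Mathematical Statistics* 20, 1949.
* [My] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.
* [R] T. Roughgarden. Transaction fee mechanism design. EC 2021. arXiv:2106.01340.
* [SCW] E. Shi, H. Chung, K. Wu. What can cryptography do for decentralized mechanism design? ITCS 2023. arXiv:2209.14462.
* [ZPW] F. Zhang, E. Park, K. Wu. Beyond incentive compatibility: rational harm-proof transaction fee mechanisms. arXiv:2609.32005, 2026.
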